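\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\g}{\operatorname{g}}
\newcommand{\qQ}{\operatorname{q\QQ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\newtheorem{stheorem}[equation]{}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\renewcommand{\theenumi}{\roman{enumi}}

\title{$\QQ$-Fano threefolds of large Fano index via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

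\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's classification of $\QQ$-Fano threefolds
with Fano index between $3$ and $9$ and large genus. Sarkisov links are
replaced by a Jacobian determinant in the Cox ring.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{$\QQ$-Fano threefold} is a complex projective threefold $X$ of Picard
number one, with terminal $\QQ$-factorial singularities and with $-K_X$ ample.
Its \textit{Fano index} and \textit{genus} are
\[
\qQ(X):=\max\{q\in\ZZ\mid -K_X\qq qA,\ A\in\Cl(X)\},
\qquad \g(X):=\dim|-K_X|-1 .
\]
We reprove the main theorem of \cite{P2}. In the equations, a subscript is the
degree of the variable.

\begin{mtheorem}{\bf Theorem (Prokhorov).}\label{main}
Let $X$ be a $\QQ$-Fano threefold of Fano index $q=\qQ(X)$, where $3\le q\le 9$.
If $\g(X)>g_q$, then $X$ is one of the varieties in the table.
\[
\begin{array}{c|c|l}
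q&g_q&X\\\hline
9&4&X_6\subset\PP(1,2,3,4,5),\ \text{of genus }18\\
8&10&X_6\subset\PP(1,2,3^2,5),\quad X_{10}\subset\PP(1,2,3,5,7)\\
7&17&\PP(1^2,2,3)\\
6&15&X_6\subset\PP(1^2,2,3,5)\\
5&18&\PP(1^3,2),\quad X_4\subset\PP(1^2,2^2,3)\\
4&21&\PP^3,\quad X_4\subset\PP(1^3,2,3)\\
3&20&X_2\subset\PP^4,\quad X_3\subset\PP(1^4,2)
\end{array}
\]
The sextics have the following normal forms:
\[
\begin{array}{ll}
q=9:& x_1x_5+x_2x_4+x_3^2\quad\text{or}\quad x_1x_5+x_3^2+x_2^3,\\[2pt]
q=8:& x_1x_5+x_3x_3'+x_2^3\quad\text{or}\quad x_1x_5+x_3^2+x_2^3,\\[2pt]
q=6:& x_1'x_5+x_3^2+x_2^3+\lambda x_1^4x_2+\mu x_1^6.
\end{array}
\]
\end{mtheorem}

This statement contains one correction. For $q=8$ and $9$ the arXiv text of
\cite{P2} lists only the first normal form. The second one also occurs, so it
cannot be left out (see \ref{example}).

The proof in \cite{P2} begins with a computer search, which leaves about fifty
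numerical types. These are then treated by Sarkisov links. That step uses the
classification of divisorial contractions, results on $\QQ$-conic bundles,
Sano's classification, and the classification for larger indices in \cite{P1}.
The Chern class inequalities of H.~Liu and J.~Liu \cite{LL1}, \cite{LL2} now
exclude many of these types. They do not exclude all the non-existent ones (see
the introduction of \cite{LL2}), and they do not identify the remaining varieties.

We work instead in a graded ring. Suppose that $\Cl(X)=\ZZ A$ and
$-K_X\sim qA$. Let $u_1,u_2,\dots$ be a minimal system of homogeneous generators of
\[
R:=\bigoplus_{t\ge0}H^0(X,tA),
\]
and let $w_1\le w_2\le\cdots$ be their degrees. The Jacobian of $u_1,\dots,u_4$
is an element of $R$ of degree $w_1+\dots+w_4-q$. When this degree is at most
one, the whole ring can be read off from it.

\begin{mtheorem}{\bf Theorem.}\label{ring}
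In this notation, assume that
\begin{equation}\label{small}
w_1=1,\qquad w_{i+1}\le w_i+1\ \ (i=1,2,3),\qquad w_1+\dots+w_4\le q+1 .
\end{equation}
Then either $X$ is one of $\PP^3$, $\PP(1^3,2)$, $\PP(1^2,2,3)$, or, for a suitable
choice of generators,
\[
R=\CC[u_1,\dots,u_4,y]/\bigl(u_1y-f(u_2,u_3,u_4)\bigr),
\]
where $f$ is irreducible and the degrees are as follows:
\[
\begin{array}{c|ccccccc}
q&3&4&5&6&7&8&9\\\hline
w_2,w_3,w_4&1,1,1&1,1,2&1,2,2&1,2,3&2,2,3&2,3,3&2,3,4\\
\deg y&1\text{ or }2&3&3&5&5&5&5
\end{array}
\]
\end{mtheorem}

Riemann--Roch estimates show that $\g(X)>g_q$ implies \eqref{small}, except for
two baskets. One of them does not occur (\ref{pencil}), and the other gives
$X_{10}$ (\ref{ten}). No minimal model program is run.

Besides Kawamata--Viehweg vanishing and the standard theory of terminal points
\cite{Reid}, we quote two results. The first is Theorem \ref{slopes}, three general
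facts about slopes whose proofs involve no classification. The second,
Proposition \ref{nine}, gives the first terms of the Hilbert series for $q=9$.
It comes from \cite{P1}, and \cite{P2} starts from it as well. It is our only
computer-assisted input: for $3\le q\le8$ all the arithmetic is done below by hand.

The tools have precedents. Derivations of negative degree on a cone go back to
Wahl \cite{Wahl}. Jacobian derivations and slices are standard in affine geometry
\cite{Fr}, and adjoining $f/u_1$ is an affine modification in the sense of
\cite{KZ}. Formula \eqref{K3} is the Riemann--Roch formula of a virtual
anticanonical K3 surface; Jiang and Liu \cite{JL} use such a formula to bound Fano
indices. In \cite{P13} the ring of a threefold of index $13$ is also built from
sections of low degree, but there the key step is again a Sarkisov link.

\section{Preliminaries}

\begin{case}{\bf Notation.}
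Let $X$ be a Fano threefold with terminal singularities, not necessarily
$\QQ$-Fano, and let $-K_X\sim qA$ for a Weil divisor $A$. Let $I$ be the Gorenstein
index of $X$. Near each point we have $A\sim iK_X$ for some $i$
\cite[Cor.~5.2]{Kaw}. So the index of the point is prime to $q$ and equals the local
order of $A$. As the singularities are isolated, $IA^3\in\ZZ$ (cf.\ \cite[Lemma 1.2]{Suz}).

A point $\frac1r(1,-1,b)$ of the basket $\B(X)$ is written $r_a$, where
$a\equiv\pm ib \bmod r$ and $0<a\le r/2$. Thus $a$ is prime to $r$ and
$b\equiv\pm qa\bmod r$. Let $n_2$ be the number of basket points of index $2$.
With sums taken over the basket, put
\begin{gather*}
h_t:=h^0(X,tA),\qquad d:=qA^3,\qquad c:=-K_X\cdot c_2(X),\qquad
s:=\sum\Bigl(r-\frac1r\Bigr),\\
\rho:=\sum r,\qquad \sigma:=\sum a,\qquad \tau:=\sum\min(3a,r),\qquad
\alpha:=\sum\frac{a(r-a)}r .
\end{gather*}
We have $a(r-a)\le(r^2-1)/4$ for $r>2$. This and the Cauchy--Schwarz inequality give
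\begin{equation}\label{alpha}
\alpha\le s/4+n_2/8\le s/3,\qquad
\alpha\le\sigma-\sigma^2/\rho\quad(\text{if }\rho>0).
\end{equation}
\end{case}

\begin{case}{\bf Riemann--Roch.}
By \cite[\S10]{Reid} we have $c+s=24$ and
\[
\chi(tA)=1+\frac{t(t+q)(2t+q)d+tc}{12q}
+\sum\Bigl(-k\frac{r^2-1}{12r}
+\sum_{j=0}^{k-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r}\Bigr).
\]
Here a bar denotes the residue modulo $r$, and $k\ge0$ is any integer congruent to
$ti$ modulo $r$. By vanishing, $\chi(tA)=h_t$ for $t>-q$. Subtract the formula for
$t-q$, in which $k$ becomes $k+1$. We get
\begin{equation}\label{K3}
h_t-h_{t-q}=2+\frac{t^2d}2-\sum\frac{\overline{ta}\,(r-\overline{ta})}{2r}
\qquad(t\ge1).
\end{equation}
For $t=q$ this yields
\begin{equation}\label{genus}
-K_X^3=q^2d\ge2\g(X)-2+\sum(1-1/r).
\end{equation}
Taking $q=1$ shows that this bound on $-K_X^3$ holds for every terminal Fano
threefold. For $q\ge3$ and $t=1,2,3$ we obtain
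\begin{equation}\label{h}
d=2h_1-4+\alpha,\qquad h_2=4h_1-6+\sigma,\qquad h_3-h_{3-q}=9h_1-16+\tau,
\end{equation}
and therefore
\begin{equation}\label{sum}
c+d=20+2h_1+\sigma-\rho-\sum(a^2-1)/r .
\end{equation}

Congruences will be taken in the ring of rational numbers with denominator prime
to $q$. This ring contains $A^3$. It also contains the basket terms of $\chi(A)$:
if $3\nmid r$ then $3\mid r^2-1$, and if $r$ is odd then $8\mid r^2-1$ and all
products $j(r-j)$ are even. Hence $(q+1)(q+2)d+c\equiv0\bmod 12q$, and so
\begin{equation}\label{cong}
\begin{gathered}
c\equiv d\equiv0\bmod q;\\
c\equiv d\bmod 9\ \text{ if }q=3,6;\qquad c\equiv2d\bmod 32\ \text{ if }q=8 .
\end{gathered}
\end{equation}
\end{case}

Now let $X$ be a $\QQ$-Fano threefold with $q=\qQ(X)\ge3$ and $-K_X\qq qA$. Define
$c$ and $d$ as above. For a torsion free sheaf $\FFF$ of rank $n$, define the integer
$\deg\FFF$ by $c_1(\FFF)\qq(\deg\FFF)A$. Let $\mu:=\deg\FFF/n$, and let
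$\mu_{\max}$ and $\mu_{\min}$ be the extreme Harder--Narasimhan slopes.

\begin{mtheorem}{\bf Theorem ({\cite[Prop.~3.6, Prop.~3.8, Th.~3.1]{LL1}}).}\label{slopes}
\begin{enumerate}
\item Every non-zero torsion free quotient of $T_X$ has positive degree.
\item Every rank one subsheaf of $T_X$ has degree less than $q/2$.
\item \textup(Langer's inequality.\textup) Every $\FFF$ satisfies
\[
2n\,\frac{c_2(\FFF)\cdot A}{A^3}\ge
(n-1)(\deg\FFF)^2-n^2(\mu_{\max}-\mu)(\mu-\mu_{\min}).
\]
\end{enumerate}
\end{mtheorem}

By (i) and (ii), $T_X$ has $\mu_{\max}\le(q-1)/2$ and $\mu_{\min}\ge1$. So (iii) gives
$6c/d\ge2q^2-(q-3)^2/2$. In other words (cf.\ \cite[\S4]{LL1}),
\begin{equation}\label{KM}
24-s=c\ge\kappa_q d,\qquad \kappa_q:=\tfrac14(q-1)(q+3).
\end{equation}

\begin{mtheorem}{\bf Lemma.}\label{torsion}
If $3\le q\le8$ and $\g(X)>g_q$, then $\Cl(X)\simeq\ZZ$.
\end{mtheorem}

\begin{proof}
Otherwise choose a non-zero torsion class, taking $K_X+qA$ if this class is non-zero.
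It defines a cyclic cover $Y\to X$ of degree $n\ge2$, \'etale over the smooth locus.
Then $Y$ is a terminal Fano threefold with $-K_Y\sim qA_Y$. Both $c$ and $d$ are
multiplied by $n$, so \eqref{KM} holds on $Y$. By \eqref{genus} on $X$ we have
$-K_Y^3\ge4g_q$. Thus the invariants of $Y$ satisfy
\[
4g_q/q^3\le A_Y^3\le(24-s)/(q\kappa_q),\qquad IA_Y^3\in\ZZ,\qquad \gcd(I,q)=1 .
\]
For $q=3,4$ this forces $s<0$. For $q=5,6,7$ it forces the following incompatible
conditions:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
q&5&6&7\\\hline
s\le&24/25&21/4&156/49\\
I&1&1,5&1,2,3\\
A_Y^3\in&[\frac{72}{125},\frac35]&[\frac5{18},\frac{16}{45}]&[\frac{68}{343},\frac8{35}]
\end{array}
\]
For $q=8$ we get $A_Y^3\ge5/64$ and $s+154A_Y^3\le24$. Hence $s<12$ and $I\ge7$,
which leaves
\[
\begin{array}{c|cccccc}
I&7&9&11&15&21&35\\\hline
s\ge&48/7&80/9&120/11&112/15&200/21&408/35\\
A_Y^3\ge&1/7&1/9&1/11&2/15&2/21&3/35
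\end{array}
\]
In every column $s+154A_Y^3>24$.
\end{proof}

\begin{case}{\bf Construction.}\label{cone}
Assume that $\Cl(X)=\ZZ A$. Then $R$ is a finitely generated factorial domain and
$X=\Proj R$. By vanishing and Serre duality, $R$ is Cohen--Macaulay. Every member of
a minimal system of generators is irreducible, hence prime.

The group $\CC^*$ acts on $V:=\Spec R$. The stabilizer of a point over $P\in X$ has
order equal to the index of $P$. The part $V^\circ$ of $V$ over the smooth locus of
$X$ is a principal $\CC^*$-bundle, and $\dim(V\setminus V^\circ)\le1$. By a
\textit{form} we mean a regular differential form on $V^\circ$. Contraction with the
Euler vector field sends $\dd f$ to $(\deg f)f$ for homogeneous $f$.

Since $K_X\sim-qA$, there is a nowhere vanishing $4$-form $\Omega$ of degree $q$.
Define the \textit{Jacobian} $\{f_1,\dots,f_4\}\in R$ by
\[
\dd f_1\wedge\dots\wedge\dd f_4=\{f_1,\dots,f_4\}\,\Omega .
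\]
It is a derivation in each argument, and it has degree $\sum\deg f_i-q$. It is zero
exactly when the $f_i$ are algebraically dependent.
\end{case}

\section{Generators of small degree}

In this section $\Cl(X)=\ZZ A$ and $w_1=1$.

\begin{case}\label{dependent}
Suppose that $u_1,\dots,u_k$ are algebraically independent and that $u_{k+1}$ is
algebraic over them. Write $\dd u_1\wedge\dots\wedge\dd u_k=G\eta$, where $G\in R$ is
homogeneous and the form $\eta$ vanishes along no divisor. We have
\begin{equation}\label{relation}
G\,\dd u_{k+1}=f_1\dd u_1+\dots+f_k\dd u_k
\end{equation}
with homogeneous rational functions $f_i$. Up to sign, $f_i\eta$ is the wedge product
of the $\dd u_j$ with $j\le k+1$ and $j\ne i$. Hence $f_i\in R$. Euler contraction
gives $Gu_{k+1}\in(u_1,\dots,u_k)$, so $\deg G>0$ by minimality of the generators.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{three}
The form $\dd u_1\wedge\dd u_2$ vanishes along no divisor, and $u_1,u_2,u_3$ are
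algebraically independent.
\end{mtheorem}

\begin{proof}
Suppose that the form vanishes along a $\CC^*$-stable prime divisor $Z$. Then so does
its Euler contraction $u_1\dd u_2-w_2u_2\dd u_1$. Hence either $u_1=0$ on $Z$, or
$u_2/u_1^{w_2}$ is constant on $Z$. After subtracting a multiple of $u_1^{w_2}$ from
$u_2$, we may assume that one of the primes $u_1$, $u_2$ generates the ideal of $Z$.
At a general point of $Z$ its differential is non-zero and the other prime is
non-zero. So the contraction does not vanish there, a contradiction. The second
assertion follows from \ref{dependent} with $k=2$.
\end{proof}

\begin{mtheorem}{\bf Lemma.}\label{four}
If \eqref{small} holds, then $u_1,\dots,u_4$ are algebraically independent.
\end{mtheorem}

\begin{proof}
Suppose not, and apply \ref{dependent} with $k=3$. The rule
$\eta\wedge\dd f=(Df)\Omega$ defines a derivation $D\ne0$ of degree $-e$, where
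$e=q+\deg G-1-w_2-w_3$. As $Du_1=0$, it is not proportional to the Euler field. So it
induces a non-zero map $\OOO_X(eA)\to T_X$, and $2e\le q-1$ by Theorem
\ref{slopes}(ii). Since $q\ge w_2+w_3+w_4$, we get
\[
2\deg G\le1+w_2+w_3-w_4\le3 .
\]
Thus $\deg G=1$.

We reduce to the case where $G$ lies in the linear span of $u_1,u_2,u_3$. This is
automatic if $w_4>1$. If $w_4=1$, put $W:=R_1\cap\ker D$ and define $T\colon W\to R_1$ by
$\dd u_1\wedge\dd u_2\wedge\dd x=T(x)\eta$. The $4$-form $\dd\eta$ has degree $2<q$,
so it is zero. Hence $\dd T(x)\wedge\eta=0$, that is, $T(W)\subset W$. Now replace
$u_3$ by a lift of an eigenvector of $T$ on $W/\langle u_1,u_2\rangle$, and replace $G$ by
$T(u_3)$, which is non-zero by Lemma \ref{three}.

After a linear change we have $G=u_1$. Then $\dd u_2\wedge\dd u_3$ restricts to zero
on $Z=\{u_1=0\}$. If $w_3=mw_2$ with $m\in\ZZ$, it follows that $u_3/u_2^m$ is
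constant on $Z$. Thus $u_3\in(u_1,u_2)$, which is impossible.

There remains the case $(w_2,w_3)=(2,3)$, $w_4\in\{3,4\}$. Here $f_2$ and $f_3$ in
\eqref{relation} have degrees $w_4-1$ and $w_4-2$, so they lie in $\CC[u_1,u_2,u_3]$.
On the irreducible threefold $\{u_1=1\}$ the functions $u_2$, $u_3$ are independent and
$\dd u_4=f_2\dd u_2+f_3\dd u_3$. Integrating this closed polynomial form and
homogenizing, we get $u_1u_4=H(u_1,u_2,u_3)$ with $\deg H\in\{4,5\}$. Now
$H(0,u_2,u_3)$ is a scalar multiple of $u_2^2$ or of $u_2u_3$, and the prime $u_1$
divides it in $R$. So it is zero, and $u_4\in\CC[u_1,u_2,u_3]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
By Lemma \ref{four}, $J:=\{u_1,\dots,u_4\}$ is non-zero for every choice of
generators, and its degree is $0$ or $1$. We may assume that $J=1$ or $J=u_1$. Indeed,
let $\deg J=1$. If $w_4>1$, then $J$ lies in the span of $u_1,\dots,u_4$. If $w_4=1$,
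we achieve this by taking for $u_4$ a lift of an eigenvector of
$\{u_1,u_2,u_3,\cdot\}$ on $R_1/\langle u_1,u_2,u_3\rangle$. Then we make a linear change.

\smallskip
\textit{Step 1: $R\subset S_0[1/u_1]$, where $S_0:=\CC[u_1,\dots,u_4]$.}
For $i=2,3,4$ let $\partial_iz$ be the Jacobian $J$ with $z$ in place of $u_i$. Then
$\partial_iu_j=\delta_{ij}J$. So the derivations $\partial_i$ commute on $S_0$ and are
locally nilpotent there. As $R$ is algebraic over $S_0$, they commute on $R$.

They have degree $\le0$, so they are locally finite on $R$. Suppose that
$\partial_iz=\theta z$ with $z\ne0$ and $\theta\in\CC^*$. Then $S_0z^m$ lies in the
generalized eigenspace for $m\theta$, so $z$ is transcendental over $S_0$, which is
absurd. Hence the $\partial_i$ are locally nilpotent on $R$.

Apply Taylor's formula to the derivations $\partial_i/J=\partial/\partial u_i$ of
$R[1/u_1]$. It writes each element as a polynomial in $u_2,u_3,u_4$ whose coefficients
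are killed by all three. A homogeneous such coefficient $z$ satisfies
$\dd z\wedge\dd u_1=0$. By Euler contraction it is a scalar multiple of a power of $u_1$.

\smallskip
\textit{Step 2: the equation.}
By Step 1, a ring $S$ with $S_0\subset S\subset R$ equals $R$ as soon as
$S/u_1S\to R/u_1R$ is injective. So $R=S_0$ if $u_2,u_3,u_4$ are algebraically
independent modulo $u_1$.

Otherwise let $f(u_2,u_3,u_4)$ be a non-zero homogeneous polynomial of least degree
that lies in $u_1R$, and write $f=u_1y$. Since $u_1$ is prime, $f$ is irreducible.
Choose $i$ with $\partial f/\partial u_i\ne0$. This derivative is not in $u_1R$, and
\[
u_1\,\partial_iy=J\cdot\partial f/\partial u_i .
\]
Hence $J=u_1$, and the Jacobian $\partial_iy$ does not vanish along $\{u_1=0\}$.
So $y$ and the two elements $u_j$ with $j\in\{2,3,4\}\setminus\{i\}$ are algebraically
independent modulo $u_1$. The map from the three-dimensional domain
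$\CC[u_2,u_3,u_4,y]/(f)$ to $R/u_1R$ is therefore injective. It follows that
$R=S_0[y]$, with the single relation $u_1y=f$. Also $q=w_2+w_3+w_4$, because $\deg J=1$.

\smallskip
\textit{Step 3: the weights.}
Recall that $\CC^*$ acts freely on $V$ outside a set of dimension at most one. If
$R=S_0$, the weights are therefore pairwise coprime. This gives the three weighted
projective spaces.

In the other case $r:=\deg y\ge w_4$, since $y\notin S_0$. The chart $y\ne0$ of $X$ is
the quotient $\frac1r(w_2,w_3,w_4)$ of $\CC^3$. So $r$ is prime to $w_2w_3w_4$, and by the
terminal lemma \cite[(5.2)]{Reid} it divides the sum of two of these weights. This leaves
the columns of the table and the case $(w_2,w_3,w_4)=(2,3,4)$, $r=7$. In that case
$\deg f=8$, so $X$ contains the coordinate point of weight $3$. Its index is not prime
to $q=9$, a contradiction.
\end{proof}

\begin{mtheorem}{\bf Lemma.}\label{criterion}
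Let $3\le q\le8$. If $q\ge5$ and $h_1=2$, then $\sigma\ge2$. Condition \eqref{small}
holds in each of the following cases:
\begin{enumerate}
\item $h_1\ge4$;
\item $h_1=3$ and $q\ge4$;
\item $h_1=2$, and either $q\ge6$, or $q=5$ and $\sigma\ge3$;
\item $h_1=1$, $q\ge7$ and $\sigma\ge5$;
\item $h_1=1$, $q=8$, $\sigma=4$ and $\tau\ge11$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
Let $q\ge5$, $h_1=2$ and $\sigma\le1$. As $d>0$, we have $\B(X)=(r_1)$ and $d=1-1/r$.
By \eqref{cong}, $r\equiv1$ and $0\equiv c\equiv24\bmod q$. So $q=6$ or $8$. But
$r(c-d)\equiv24\bmod9$ in the first case, and $r(c-2d)\equiv8\bmod16$ in the second.
Both contradict \eqref{cong}.

In (ii) we have $\sigma\ge1$, since otherwise $d=2$ is not divisible by $q$. If $q\ge6$,
then \eqref{KM} gives $A^3<1/2$. So there is a point with $r>2$, and $\tau\ge2\sigma+1$.
Now count generators by \eqref{h}. In the five cases, $(w_1,\dots,w_4)$ is respectively
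$(1,1,1,1)$; $(1,1,1,2)$; $(1,1,2,2)$, or $(1,1,2,3)$ when $\sigma=2$; $(1,2,2,2)$, or
$(1,2,2,3)$ when $\sigma=5$; and $(1,2,3,3)$.
\end{proof}

In the remaining sections $X$ satisfies the assumptions of Theorem \ref{main}. For
$q\le8$ we have $\Cl(X)=\ZZ A$ by Lemma \ref{torsion}, and $d\ge2g_q/q^2$ by \eqref{genus}.
We use \eqref{alpha}, \eqref{h} and \eqref{KM} freely.

\section{Case $\qQ(X)=9$}

\begin{mtheorem}{\bf Proposition ({\cite[Prop.~3.6]{P1}}).}\label{nine}
A $\QQ$-Fano threefold with $\qQ(X)=9$ and $\g(X)>4$ has $\Cl(X)\simeq\ZZ$,
$\g(X)=18$ and $(h_1,\dots,h_4)=(1,2,3,5)$.
\end{mtheorem}

Hence $(w_1,\dots,w_4)=(1,2,3,4)$. By Theorem \ref{ring}, $X$ is given in
$\PP(1,2,3,4,5)$ by $x_1x_5+f=0$, where $f$ is an irreducible combination of $x_3^2$,
$x_2x_4$ and $x_2^3$. A change of coordinates brings $f$ to $x_3^2+x_2x_4$ or to
$x_3^2+x_2^3$.

\begin{case}{\bf Remark.}\label{example}
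Consider $x_1x_5+x_3^2+x_2^3=0$ in $\PP(1,2,3,4,5)$, respectively in $\PP(1,2,3^2,5)$.
Its coordinate ring is factorial, because $x_1$ is prime and the ring becomes factorial
when $x_1$ is inverted. Outside two coordinate axes the cone is smooth and the action
is free. So the class group is $\ZZ$, the index is $9$ (resp.\ $8$), and the genus is
$18$ (resp.\ $17$). The singularities are a terminal quotient point of index $5$ and a
point of type $\mathrm{cAx}/4$ (resp.\ $\mathrm{cA}/3$), which is terminal by
\cite[(6.1)]{Reid} and \cite[\S6]{KSB}. The latter is not a quotient point. So these
$\QQ$-Fano threefolds are not isomorphic to the quasi-smooth ones given by the first
normal forms.
\end{case}

\section{Case $\qQ(X)=6$}

Here $d\ge5/6$. Suppose that $h_1\le1$. Then
\[
8+4d\le s\le24-45d/4,
\]
so $d\le64/61$ and $11<s<15$. The indices of the basket are $(5,7)$, $(7,7)$, $(13)$ or
$(5,5,5)$. In the last case $d\ge6/5$. In the others $c=432/35$, $72/7$, $144/13$, so
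$Id$ is divisible by $18$ by \eqref{cong}. This leaves only $(5,7)$ with $d=36/35$, and
there $s<8+4d$.

Thus $h_1\ge2$, and Theorem \ref{ring} applies by Lemma \ref{criterion}. It gives
$X=\{x_1'x_5+f(x_1,x_2,x_3)=0\}\subset\PP(1^2,2,3,5)$. There are no points of index $2$
or $3$, so $f$ contains $x_2^3$ and $x_3^2$. Completing the square and the cube gives
the normal form.

\section{Case $\qQ(X)=8$}

If \eqref{small} holds, then $X$ is given in $\PP(1,2,3^2,5)$ by $x_1x_5+f=0$. Being
irreducible, $f$ is the sum of a non-zero multiple of $x_2^3$ and a non-zero quadratic
form in $x_3,x_3'$. This gives the two normal forms. The next two statements settle the
remaining case.

\begin{mtheorem}{\bf Lemma.}
If \eqref{small} fails, then $\B(X)=(3_1,7_3)$ and $A^3=1/21$.
\end{mtheorem}

\begin{proof}
All indices are odd and $d\ge5/16$. Lemma \ref{criterion} leaves three cases.

\textit{Case $h_1=0$.} Here $16+4d\le s\le24-77d/4$. So $17<s<18$ and $d\le32/93$.
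Then \eqref{genus} gives $\sum(1-1/r)<2.1$. It follows that the basket has exactly two
points and $\rho=18$, so $I\in\{9,15,65,77\}$. For these $I$, no multiple of $1/I$ lies
in the interval $[5/128,\,4/93]$, which contains $A^3$.

\textit{Case $h_1=1$, $\sigma\le3$.} From $5/16\le d\le\sigma-2-\sigma^2/\rho$ we get
$\sigma=3$ and $\rho\ge14$. By \eqref{sum}, $\rho\le25-81d/4<19$. The congruence
$0\equiv d\equiv1-\sum a^2r\bmod 8$ leaves nine baskets:
\[
\begin{array}{c|ccccc}
\B(X)&17_3&9_2,5_1&11_2,5_1&13_2,5_1&5_2,13_1\\
I(c-2d)&104&432&408&344&392\\\hline
\B(X)&3_1,3_1,11_1&3_1,5_1,9_1&3_1,7_1,7_1&5_1,5_1,7_1\\
I(c-2d)&240&312&144&232
\end{array}
\]
No entry is divisible by $32$, contrary to \eqref{cong}.

\textit{Case $h_1=1$, $\sigma=4$, $\tau\le10$.} Here $\sum\max(3a-r,0)\ge2$. The points
with $a\le4$ and $3a>r$ are $5_2$, $7_3$, $9_4$ and $11_4$. So the basket is
$(5_2,5_2)$, $(9_4)$ or $(7_3,r_1)$, with $d=2/5$, $2/9$ or $5/7-1/r$. Only the last
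value can be divisible by $8$, and then $r\equiv3\bmod8$. If $r\ge11$, then $c\le10d$,
contrary to \eqref{KM}. So $r=3$.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{ten}
If $\B(X)=(3_1,7_3)$ and $A^3=1/21$, then $X\simeq X_{10}\subset\PP(1,2,3,5,7)$.
\end{mtheorem}

\begin{proof}
By \eqref{K3}, $(h_1,\dots,h_7)=(1,2,3,4,6,8,11)$. So the first three generators
$x_1,x_2,x_3$ have degrees $1,2,3$.

The basket shows that the non-Gorenstein points of $X$ are two cyclic quotient points
$P_3$ and $P_7$, of types $\frac13(1,-1,1)$ and $\frac17(1,-1,3)$ \cite[\S6]{Reid}. So $V$
is smooth along the orbits over them. The weights of the stabilizer on the conormal
space of such an orbit have sum congruent to $\deg\Omega=8$. Hence they are
\begin{equation}\label{weights}
(1,2,2)\bmod3\qquad\text{and}\qquad(1,2,5)\bmod7 .
\end{equation}

\begin{stheorem}{\bf Claim.}
We have $\dd x_1\wedge\dd x_2\ne0$ at some point $p\in V$ over $P_3$ or $P_7$.
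\end{stheorem}

The derivation $D:=\{x_1,x_2,x_3,\cdot\}$ is non-zero by Lemma \ref{three}. It has degree
$-2$, so it is locally nilpotent. Let $\gamma(t)$ be a very general orbit of $\exp(tD)$
in $V$. The functions $x_1,x_2,x_3$ are non-zero constants on it. Put
\[
\lambda:=\max\frac{\deg_tf(\gamma(t))}{\deg f},
\]
where $f\in R$ is homogeneous of positive degree. The maximum is attained at a generator
$z$, and $0<\lambda\le1/2$. The pull-back of $A$ under the map $\PP^1\to X$ defined by
$\gamma$ has degree $\lambda$. These rational curves cover $X$, so a very general one is
free on a resolution. As discrepancies are non-negative, $8\lambda\ge2$.

Rescale $\gamma$ by the $\CC^*$-action. As $t\to+\infty$, the point
$t^{-\lambda}\cdot\gamma(t)$ tends to a point $p\ne0$. Along this path a homogeneous $f$
has order of magnitude $t^{-\nu(f)}$, where
\[
\nu(f):=\lambda\deg f-\deg_tf(\gamma(t))\in[0,\infty].
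\]
If $f(p)\ne0$, then $\lambda\deg f\in\ZZ$. So $r\lambda\in\ZZ$, where $r$ is the order of
the stabilizer of $p$. Therefore $(r,\lambda)$ is $(3,\frac13)$, $(7,\frac27)$ or
$(7,\frac37)$.

Near $p$ the ideal of the orbit $\CC^*p$ is generated by three homogeneous elements
$y_i$, whose degrees are given by \eqref{weights}. We have $\nu(y_i)>0$ and
$\nu(y_i)\equiv\lambda\deg y_i\bmod\ZZ$. So in the three cases
$\nu(y_i)\ge\frac13,\frac27,\frac17$. On the other hand $D$ acts along $\gamma$ as
$\dd/\dd t$, whence
\[
\nu(Dz)=1-2\lambda=\tfrac13,\ \tfrac37,\ \tfrac17 .
\]
In each case $\nu(Dz)<2\min\nu(y_i)$. So the homogeneous element $Dz$ is not in
$(y_1,y_2,y_3)^2$ near $p$, and it vanishes at $p$ to order at most one. But $Dz$ is the
Jacobian determinant of $x_1,x_2,x_3,z$. Their differentials thus have rank at least $3$
at $p$. Finally, $x_3$ vanishes on $\CC^*p$, and its degree is not among the weights
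\eqref{weights}. So $\dd x_3(p)=0$, and the claim follows.

\smallskip
The curve $\Gamma:=\{x_1=x_2=0\}\subset X$ has $A\cdot\Gamma=2/21<1/7$. Hence each of its
components passes through both $P_3$ and $P_7$. By the claim the cone over $\Gamma$ is
smooth at $p$, so it is irreducible and generically reduced. Since $R$ is
Cohen--Macaulay, $R/(x_1,x_2)$ is a domain. Its part of degree $7$ has dimension
$h_7-h_6-h_5+h_4=1$. Choose $x_7\in R_7\setminus(x_1,x_2)$.

The divisors of $x_3$ and $x_7$ meet $\Gamma$ properly, with intersection numbers $2/7$
and $2/3$. An intersection point of index $r$ contributes a positive multiple of $1/r$.
So the first divisor meets $\Gamma$ only at $P_7$, and the second misses $P_7$. Thus
$x_1,x_2,x_3,x_7$ have no common zero on $X$, and $R$ is free over
$S:=\CC[x_1,x_2,x_3,x_7]$ of rank $42A^3=2$. Hence $R=S\oplus Sy$ with $y$ homogeneous
and $y^2\in S$. By adjunction $8=13-\deg y$, so $\deg y=5$.
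\end{proof}

\section{Case $\qQ(X)=7$}

Here $d\ge34/49>2/3$. If $h_1=0$, then $d\le s/3-4\le4-5d$, which is impossible.

Suppose that $h_1=1$ and $\sigma\le4$. By \eqref{sum}, $\rho\le26-16d<15$. Then
$2/3<d\le\sigma-2-\sigma^2/\rho$ gives $\sigma=4$ and $\rho\in\{13,14\}$. By \eqref{sum}
and \eqref{cong},
\[
26-\rho\equiv\sum(a^2-1)/r\bmod7 ,
\]
so some point has $a>1$. If two points do, the basket is $(5_2,9_2)$. If only one does,
it is $5_2$, $9_2$, $8_3$, $10_3$, $11_3$ or $13_4$, and the congruence leaves the baskets
$(9_2,2_1,3_1)$, $(10_3,4_1)$ and $(13_4)$. In these four cases $d=34/45$, $13/18$,
$17/20$, $10/13$. None of these is divisible by $7$.

By Lemma \ref{criterion} and Theorem \ref{ring}, $X$ is $\PP(1^2,2,3)$ or
$X_6\subset\PP(1,2^2,3,5)$. The latter has $h_7=19$, so its genus is only $17$.

\section{Case $\qQ(X)=5$}

By Lemma \ref{criterion} and Theorem \ref{ring}, it suffices to exclude the two cases
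below. We have $d\ge36/25$ and $s\le24-8d<12.5$.

\begin{case}{\bf Case $h_1\le1$.}
If $I\le2$, then $d\ge5/2$ and $s\le4$, contrary to $d\le s/3-2$. So some point has
$r>2$, and \eqref{genus} gives $25d\ge36+2/3+n_2/2$. Also
$d\le s/4+n_2/8-2$, whence $3d\le4+n_2/8$. Together these give $n_2\ge7$. Then
$s\ge21/2+8/3>13$, a contradiction.
\end{case}

\begin{case}{\bf Case $h_1=\sigma=2$.}\label{pencil}
If $\B(X)=(r_2)$, then $r\in\{7,9,11\}$. If $\B(X)=(r_1,r'_1)$, then $c+d=26-\rho$ is at
least $9d$ and is divisible by $5$. So $\{r,r'\}$ is $\{2,4\}$, $\{3,3\}$, $\{2,9\}$,
$\{3,8\}$ or $\{4,7\}$. Of these eight baskets, only $(4_1,7_1)$ has $d\ge36/25$ and
$d\equiv0\bmod5$. For it $d=45/28$ and $c/d=25/3$.

We now use the pencil $|A|$ to sharpen \eqref{KM}, in the manner of \cite[\S3]{LL2}.
The form $u_1\dd u_2-u_2\dd u_1$ defines a map $T_X\to\OOO_X(2A)$. Its zero scheme $Z$
contains the curve $\{u_1=u_2=0\}$. By the proof of Lemma \ref{three}, $Z$ contains no
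divisor. The kernel $\FFF$ has rank $2$ and degree $3$, and $\mu_{\max}(\FFF)\le2$ by
Theorem \ref{slopes}(ii). So $c_2(\FFF)\cdot A\ge2A^3$ by Theorem \ref{slopes}(iii).
On the smooth locus $T_X/\FFF=\mathscr I_Z(2A)$, and hence
\[
c_2(X)\cdot A=c_2(\FFF)\cdot A+6A^3+Z\cdot A\ge9A^3 .
\]
Thus $c/d\ge9$, a contradiction.
\end{case}

\section{Case $\qQ(X)=4$}

All indices are odd and $d\ge21/8$. If $h_1\le2$, then $d\le s/4\le6-21d/16$. This gives
$d\le96/37<21/8$. Hence $h_1\ge3$, and we conclude by Lemma \ref{criterion} and
Theorem \ref{ring}.

\section{Case $\qQ(X)=3$}

Here $d\ge40/9$ and $s\le32/3$. So all indices are at most $10$, and
$\tau\le\rho\le4s/3<15$. Suppose that $h_1\le3$. From
\[
22\le\g(X)+1=9h_1-16+\tau
\]
we get $h_1=3$ and $\tau\ge11$. Then $d=2+\alpha$, and \eqref{KM} gives
\[
s+3\alpha-\tfrac32\tau\le18-\tfrac32\tau\le\tfrac32 .
\]
The possible points contribute to the left-hand side as follows:
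\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccccccc}
2_1&4_1&5_1&5_2&7_1&7_2&7_3&8_1&8_3&10_1&10_3\\\hline
0&\frac32&\frac{27}{10}&\frac9{10}&\frac{69}{14}&\frac{15}7&\frac32&6&\frac32&\frac{81}{10}&\frac{27}{10}
\end{array}
\]
So either $\tau=12$ and all points have index $2$, or $\tau=11$ and there is exactly one
other point, namely $4_1$, $5_2$ or $7_3$. Accordingly $d=5$, $19/4$, $47/10$ or $33/7$.
Only the last value is divisible by $3$, and there $c-d=66/7$ is not divisible by $9$.
This contradicts \eqref{cong}.

Hence $h_1\ge4$, and Theorem \ref{ring} gives $X_2\subset\PP^4$ or
$X_3\subset\PP(1^4,2)$. This completes the proof of Theorem \ref{main}.

\end{document}
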